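\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\tf}{\tilde f}
\newcommand{\ind}[1]{1_{\{#1\}}}

\begin{document}
\title{\bf Inverse Weighting and Slope Estimation in\\ Binary Factor Panels with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how long a binary panel must be for standard inference when past outcomes may affect future covariates. There are $N$ units and $T$ periods, the heterogeneity has a latent factor structure, and the feedback process is unknown and unit-specific. In this setting the slope is generally unidentified for fixed $T$, and existing bias corrections need $T$ to grow like a power of $N$. We fit the probabilities by joint maximum likelihood on a small part of the panel and then apply inverse weighting recursively over its final periods. For logit, probit and other analytic links, the resulting slope estimator is $\sqrt{NT}$-consistent, asymptotically normal without bias, and efficient when $T/\log N\to\infty$ and $T/N\to0$. The same weights recover average partial effects. The logarithmic order is sharp: even in the logit model with individual effects only, two slopes at distance $e^{-CT}$ can generate exactly the same data. Hence no estimator is $\sqrt{N}$-consistent when $T$ is a small multiple of $\log N$.
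\end{abstract}

\section{Introduction}\label{sec:intro}

Feedback arises in a panel when current outcomes affect later covariates. Employment affects fertility, purchases affect the discounts that a customer is offered, and a price update affects subsequent trading volume. A lagged outcome used as a regressor is the simplest example. In most other examples the researcher has no credible model of the feedback process.

Let $B_{it}$ be a binary outcome of unit $i\le N$ in period $t\le T$, and let $\mathcal F_{it}$ contain the unit's past and its current covariate $x_{it}$. We study the model
\begin{equation}\label{eq:model}
P(B_{it}=1\mid\mathcal F_{it})=\Psi(z_{it}),\qquad z_{it}=x_{it}'\beta+\lambda_i'f_t,
\end{equation}
where $\Psi$ is a known link and the loadings $\lambda_i$ and factors $f_t$ are unknown parameters. The choice $f_t\equiv1$ gives the classical model with individual effects. Each $\lambda_i$ is learned from only $T$ observations. The maximum likelihood estimator (MLE) of $\beta$ therefore has a bias of order $1/T$, which dominates its standard deviation when $T=o(N)$. This is the incidental parameter problem of \citet{NS}.

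Feedback is a long-standing difficulty for this problem \citep{AH,Ch}. Fixed-$T$ methods use a special regressor \citep{HL} or restrict the distribution of the effects \citep{AC}. Without such restrictions, \citet{BDG} show that point identification fails for every $T$ in most models, including logit. Large-$T$ methods allow feedback but remove only a fixed number of terms of the bias expansion \citep{FV,HK,DJ}, so $T$ must grow like a power of $N$. With time effects or factors, the theory takes $N$ and $T$ of the same order \citep{FVW,CFW}; see \citet{Xu} for a recent bootstrap treatment.

Two questions follow. First, how many periods are needed for inference on $\beta$ at the rate $\sqrt{NT}$? Second, does a short panel with unknown feedback force a loss of efficiency?

As far as we know, neither question has been answered, even for individual effects. Two recent papers come closest. \citet{BJW} orthogonalize estimating equations to any fixed order $q$ and obtain valid inference when $N=o(T^q)$. \citet{AOI} estimate average effects with a bias that is exponentially small in $T$. Both constructions start from a parametric likelihood for the outcomes given the whole covariate path. That likelihood is not available when the feedback process is unspecified.

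We show that the answer to the first question is $\log N$, in order of magnitude, and that the answer to the second is no. Theorem \ref{thm:slope} gives an efficient and asymptotically unbiased estimator when $\log N\ll T\ll N$. Theorem \ref{thm:lower} shows that no estimator is $\sqrt N$-consistent when $T$ is a small multiple of $\log N$.

The construction starts from an idea of \citet{KWY}. They observe that stale prices attenuate a local co-volatility estimate by a known function of latent Bernoulli probabilities. They estimate these probabilities by joint MLE in a binary factor model, divide out the attenuation locally, and only then aggregate. A residual in \eqref{eq:model} is attenuated in the same way. For any $\mathcal F_{it}$-measurable guess $\tilde z$,
\begin{equation}\label{eq:atten}
E[B_{it}-\Psi(\tilde z)\mid\mathcal F_{it}]=\Psi[\tilde z,z_{it}]\,(z_{it}-\tilde z),\qquad
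\Psi[\tilde z,z]:=\int_0^1\psi(\tilde z+s(z-\tilde z))\,ds,
\end{equation}
where $\psi$ is the derivative of $\Psi$. If the guess errs only in the loading, the covariate enters the right side only through the attenuation $\Psi[\tilde z,z_{it}]$. Dividing by it, one observation at a time, gives a conditional mean on which feedback has no effect. The weight depends on $\lambda_i$, however, and a plug-in value is too crude in a short panel. Our addition is to treat the error in the weight as a new function of $\lambda_i$, to correct it in the same way on a later block of periods, and to repeat. Every block multiplies the bias by a small factor.

Section \ref{sec:factor} presents the model, the estimator and its limit theory. Section \ref{sec:lower} gives the lower bound, and Section \ref{sec:conc} concludes. The Appendix contains all proofs.

NOTATION. A prime denotes transposition, $|\cdot|$ is the Euclidean or Frobenius norm, and $s_r(\cdot)$ is the $r$th largest singular value. For a set $I$ of periods, $\av{v_t}_I=|I|^{-1}\sum_{t\in I}v_t$. We write $O_{L^2}(v)$ for a random variable whose $L^2$ norm is at most $Cv$. The constant $C$ may vary between occurrences and does not depend on $N$, $T$, or any unit, period or block. Limits are taken as $N\to\infty$ with $T=T_N$, and all parameters may depend on $N$.

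\section{Binary Factor Analysis with Feedback}\label{sec:factor}

\subsection{Binary Factor Model}

The vectors $\beta\in\mathbb R^{r_x}$ and $\lambda_i,f_t\in\mathbb R^r$ are nonrandom, and $r_x$ and $r$ are fixed and known. The paths $(x_{it},B_{it})_{t\le T}$ are independent across $i$. They satisfy \eqref{eq:model}, with $\mathcal F_{it}$ generated by $(x_{is},B_{is})_{s<t}$ and $x_{it}$. The law of $x_{it}$ given the unit's past is unknown and may depend on $i$ and $t$, and hence on the loadings and factors. Put
\[
l_{it}(z)=B_{it}\log\Psi(z)+(1-B_{it})\log(1-\Psi(z)),\qquad w=\frac{\psi^2}{\Psi(1-\Psi)}.
\]
Let $w_{it}=w(z_{it})$, and let $\dot l_{it}$ be the derivative of $l_{it}$ at $z_{it}$.

Throughout this section,
\begin{equation}\label{eq:regime}
T/\log N\to\infty,\qquad T/N\to0.
\end{equation}
Set $K=\lceil\log N\rceil$, $k=\lceil(T/\log N)^{1/2}\rceil$ and $m=Kk$. Then $k\to\infty$, $m/T\to0$ and $m^2/T\to\infty$. After dropping fewer than $k$ final periods, we may assume that the periods split into consecutive \emph{windows} $I_1,\dots,I_n$ of length $k$. The constants $M$ and $\kappa>0$ below are fixed, and $M$ is known.

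\begin{assumption}\label{as:model}
\begin{enumerate}[label=\arabic*.,leftmargin=*]
\item The link $\Psi:\mathbb R\to(0,1)$ is real analytic with $\psi>0$. Both $\log\Psi$ and $\log(1-\Psi)$ have negative second derivatives.
\item The vectors $x_{it}$, $\beta$, $\lambda_i$ and $f_t$ have norm at most $M$.
\item The eigenvalues of $N^{-1}\sum_i\lambda_i\lambda_i'$ and of $\av{f_tf_t'}_{I_j}$, $j\le n$, are at least $\kappa$.
\end{enumerate}
\end{assumption}

Assumption \ref{as:model}.1 covers logit and probit. Assumption \ref{as:model}.3 is a strong factor condition imposed on each window. It holds for $f_t\equiv1$. For bounded i.i.d.\ factors with a nonsingular second moment, Hoeffding's inequality gives the window condition with probability tending to one when $k/\log T\to\infty$.

\begin{assumption}\label{as:x}
\begin{enumerate}[label=\arabic*.,leftmargin=*]
\item With probability tending to one, $(NT)^{-1}\sum_{i,t}(x_{it}'v-\Pi_{it})^2\ge\kappa$ for all unit vectors $v$ and all matrices $\Pi$ of rank at most $2r$.
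\item There are nonrandom $r_x\times r$ matrices $V_t$ and $D_i$, of norm at most $M$, such that $\check x_{it}=x_{it}-V_t\lambda_i-D_if_t$ satisfies
\[
\frac1T\sum_t\Big|\frac1N\sum_iE(w_{it}\check x_{it})\lambda_i'\Big|^2\to0,\qquad
\frac1{Nn}\sum_{i,j}E\big|\av{w_{it}\check x_{it}f_t'}_{I_j}\big|^2\to0.
\]
\end{enumerate}
\end{assumption}

Assumption \ref{as:x}.1 is the usual noncollinearity condition \citep{MW,CFW}. To read Assumption \ref{as:x}.2, let $V_t$ and $D_i$ minimize $\sum_{i,t}E(w_{it}|\check x_{it}|^2)$. The first expression is then zero, and $w_{it}\check x_{it}f_t'$ has mean zero over the whole time span. What remains is a law of large numbers on growing windows, with no rate required. It takes the place of the usual stationarity and mixing conditions. For example, it holds when $x_{it}=B_{i,t-1}$ and $f_t\equiv1$, because each unit then follows a uniformly ergodic two-state chain.

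\subsection{Estimation of the Binary Factor Model}

The first $m$ periods are reserved for pilot estimates. The last $4m+(K-4)k$ periods form consecutive \emph{blocks} $A_1,\dots,A_K$, of which the first four have length $m$ and the others have length $k$. The periods in between form $A_0$, so that $|A_0|/T\to1$. We write $\av{\cdot}_b$ for $\av{\cdot}_{A_b}$, and $b(t)=b$ for $t\in A_b$. Draw a set $\U_0$ of $T$ pilot units uniformly at random. The other units form $\U_1$, and $\A$ denotes the average over $i\in\U_1$.

The common parameter is $\theta=(\theta_0,(\theta_t)_{t>m})$. Its true value $\theta^*$ has $\theta_0^*=\beta$ and $\theta_t^*=f_t$. Put $b(0)=0$, $\|\theta\|_\infty=\max_t|\theta_t|$ and $z_{it}(\theta,a)=x_{it}'\theta_0+a'\theta_t$.

\begin{enumerate}[label=Step \arabic*.,leftmargin=*]
\item \emph{Pilot likelihood.} Maximize the joint log-likelihood of the units in $\U_0$ over slopes, loadings and factors of norm at most $M$. Keep the slope $\tilde\beta$ and the loadings $\tl_i$, $i\in\U_0$. Then solve the unconstrained concave problems
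\begin{align*}
\tf_t&=\arg\max_f\sum_{i\in\U_0}l_{it}(x_{it}'\tilde\beta+\tl_i'f),&&t\le T,\\
\tl_i&=\arg\max_a\sum_{t\le m}l_{it}(x_{it}'\tilde\beta+a'\tf_t),&&i\in\U_1.
\end{align*}
Put $\tilde\theta=(\tilde\beta,(\tf_t)_{t>m})$ and $\tilde w_{it}=w(x_{it}'\tilde\beta+\tl_i'\tf_t)$.

\item \emph{Instruments.} Minimize $\sum_{i\in\U_0}\sum_t\tilde w_{it}|x_{it}-\tilde V_t\tl_i-\tilde D_i\tf_t|^2$ over $(\tilde V_t,\tilde D_i)$, with every entry of $\tilde V_t$ orthogonal to $\tf_t$ over $t\le T$. For $i\in\U_1$ and $t\in I_j\subset A_0$, let $\tilde D_{ij}$ be the coefficient in the $\tilde w$-weighted regression of $x_{is}-\tilde V_s\tl_i$ on $\tf_s$ over $s\in I_{j-1}$. Set
\[
y_{it}=\tilde w_{it}(x_{it}-\tilde V_t\tl_i-\tilde D_{ij}\tf_t),\qquad
c_{it}=y_{it}-\av{y_{is}\tf_s'}_{I_{j-1}}\av{\tf_s\tf_s'}_{I_j}^{-1}\tf_t,
\]
with $c_{it}=y_{it}$ in the first window of $A_0$.

\item \emph{Recursive inverse weighting.} For $i\in\U_1$ and $1\le b\le K$, define
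\begin{equation}\label{eq:u}
u_{ib}(\theta,a)=\av{\theta_t\theta_t'}_b^{-1}
\Big\langle\theta_t\,\frac{B_{it}-\Psi(z_{it}(\theta,\tl_i))}{\Psi[z_{it}(\theta,\tl_i),z_{it}(\theta,a)]}\Big\rangle_b .
\end{equation}
For an analytic function $h$ of $a$, put
\[
(\mathcal Dh)(a)=\int_0^1\nabla h(\tl_i+s(a-\tl_i))\,ds,\qquad
(\M_{ib}(\theta)h)(a)=u_{ib}(\theta,a)'(\mathcal Dh)(a).
\]
For $0\le b\le K$, define the linear functional
\begin{equation}\label{eq:W}
\W_{ib}(\theta)h=h(\tl_i)+\sum_{j=b+1}^K\big(\M_{ij}(\theta)\cdots\M_{i,b+1}(\theta)h\big)(\tl_i).
\end{equation}
It acts on vector functions coordinatewise.

\item \emph{Aggregation.} Let $Q=\av{\tf_t\tf_t'}_0$ and
\[
\xi_{it}(\theta,a)=\frac{B_{it}-\Psi(z_{it}(\theta,a))}{\psi(z_{it}(\theta,a))},\qquad
e_{it}(\theta,a)=\xi_{it}(\theta,a)-\tf_t'Q^{-1}\av{\tf_s\xi_{is}(\theta,a)}_0 .
\]
Let $\hat\theta$ be the solution, closest to $\tilde\theta$ in $\|\cdot\|_\infty$, of
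\begin{equation}\label{eq:system}
\begin{gathered}
\A\big[\W_{i0}(\theta)\av{c_{it}\xi_{it}(\theta,\cdot)}_0\big]=0,\qquad
\av{(\theta_t-\tf_t)\tf_t'}_0=0,\\
\A\big[\tl_i\,\W_{i,b(t)}(\theta)e_{it}(\theta,\cdot)\big]=0\quad\text{for all }t>m .
\end{gathered}
\end{equation}
The slope estimator is $\hat\beta=\hat\theta_0$.
\end{enumerate}

If a step is undefined, set $\hat\theta=0$. The second equation in \eqref{eq:system} normalizes the factors. It makes up for the $r^2$ equations that are redundant because $\av{\tf_te_{it}}_0\equiv0$. Evaluating \eqref{eq:W} requires only Taylor coefficients at $\tl_i$ of degree at most $K$.

\begin{remark}
The functional $\W_{ib}$ estimates $h(\lambda_i)$ by correcting $h(\tl_i)$ with periods that come after $h$ is observed. It is thus a nonlinear counterpart of the forward deviations of \citet{AB}. Centering instruments with past data follows \citet{Ha}. Estimating the terms of an expansion by products of separate unbiased factors is classical and underlies higher-order influence functions \citep{Ro}. What is specific to \eqref{eq:u} and \eqref{eq:W} is that the inverse weights remain functions of the loading, so that later blocks correct them. No law for the covariates is needed.
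\end{remark}

\subsection{Results for Binary Factor Analysis}

The loadings and factors are identified only up to rotation. For $i\in\U_1$, let
\[
\epsilon_i=|\tl_i-\lambda_i|+|\tilde\beta-\beta|+\max_{t\le T}|\tf_t-f_t|+m^{-1/2},
\]
and put $\varepsilon=(\A\epsilon_i^4)^{1/4}$ and $\delta=\max_{i\in\U_1}\epsilon_i+k^{-1/2}$.

\begin{proposition}\label{prop:pilot}
Suppose that \eqref{eq:regime} and Assumptions \ref{as:model} and \ref{as:x} hold. With probability tending to one there is a matrix $R$, determined by the true parameters and the pilot units, with $|R|+|R^{-1}|\le C$ and the following property. After $(\lambda_i,f_t)$ is replaced by $(R'\lambda_i,R^{-1}f_t)$,
\[
\av{(f_t-\tf_t)\tf_t'}_0=0,\qquad\delta=o_P(1),\qquad\varepsilon=o_P(T^{-1/4}).
\]
\end{proposition}

We use this rotation from now on. For $h(a)=\sum_\alpha h_\alpha(a-\tl_i)^\alpha$, put $\|h\|=\sum_\alpha|h_\alpha|\varrho^{|\alpha|}$, where $\varrho>0$ is a small constant. Let $\mathcal G$ be generated by $\U_0$, the data of the pilot units, and the first $m$ periods of all units. Let $\mathcal H_{ib}$ be generated by $\mathcal G$ and the data of unit $i$ up to the end of $A_b$.

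\begin{proposition}\label{prop:bias}
Under the conditions of Proposition \ref{prop:pilot}, the following holds on an event in $\mathcal G$ whose probability tends to one. For all $i\in\U_1$, all $0\le b\le K$ and every $\mathcal H_{ib}$-measurable $h$ with $\|h\|<\infty$,
\[
\big|E[\W_{ib}(\theta^*)h\mid\mathcal H_{ib}]-h(\lambda_i)\big|\le(C\delta)^{K-b+1}\|h\|.
\]
\end{proposition}

For fixed $b$ this bias is smaller than every power of $1/N$. For $b$ close to $K$ it need not be, and the factors in the last blocks may be estimated slowly. Their errors reach the slope only through the products in \eqref{eq:W}, which damp them geometrically. Define
\[
\mathcal I=\frac1{NT}\sum_{i,t}E(w_{it}\check x_{it}\check x_{it}').
\]
By Assumption \ref{as:x}.1, the eigenvalues of $\mathcal I$ are bounded away from zero.

\begin{theorem}\label{thm:slope}
Suppose that $T/\log N\to\infty$, $T/N\to0$, and Assumptions \ref{as:model} and \ref{as:x} hold. Then
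\[
\sqrt{NT}(\hat\beta-\beta)=\mathcal I^{-1}\frac1{\sqrt{NT}}\sum_{i,t}\check x_{it}\dot l_{it}+o_P(1),
\]
and $\sqrt{NT}\,\mathcal I^{1/2}(\hat\beta-\beta)$ converges in law to $\mathcal N(0,I_{r_x})$.
\end{theorem}

The variance $\mathcal I^{-1}$ is the efficiency bound. Indeed, consider the submodel $v\mapsto(\beta+v,\lambda_i-D_i'v,f_t-V_t'v)$, with all feedback laws held fixed. At $v=0$ its score is $\sum_{i,t}\check x_{it}\dot l_{it}$ and its Fisher information is $NT\mathcal I$. Thus $\hat\beta$ attains the Cram\'er--Rao bound of a submodel in which the feedback is known. A feasible version uses $\hat{\mathcal I}=\A\av{y_{it}y_{it}'/\tilde w_{it}}_0$.

\begin{corollary}\label{cor:feasible}
Under the conditions of Theorem \ref{thm:slope}, $\sqrt{NT}\,\hat{\mathcal I}^{1/2}(\hat\beta-\beta)$ converges in law to $\mathcal N(0,I_{r_x})$.
\end{corollary}

We next turn to functionals of the latent index. For a real analytic function $\phi$ on $\mathbb R$, let
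\[
\tau=\frac1N\sum_{i=1}^N\av{\phi(z_{it})}_0,\qquad
\hat\tau=\A\big[\W_{i0}(\hat\theta)\av{\phi(z_{it}(\hat\theta,\cdot))}_0\big].
\]
When $\phi=\psi$, the vector $\tau\beta$ is the average partial effect over the periods in $A_0$.

\begin{theorem}\label{thm:ape}
Under the conditions of Theorem \ref{thm:slope}, $\hat\tau-\tau=o_P(N^{-1/2}T^{-1/4})$.
\end{theorem}

When heterogeneous units are sampled from a population, $\tau$ itself typically fluctuates at the order $N^{-1/2}$. At that order, nothing is lost by not observing the indices.

\section{Lower Bound on the Panel Length}\label{sec:lower}

\subsection{Individual Effects Model with Weak Feedback}

Let $\mathcal C_{N,T}$ be the class of models \eqref{eq:model} with $r=r_x=1$, $f_t\equiv1$, $\beta,\lambda_i\in[1,2]$, and $x_{it}\in\{0,1\}$ satisfying
\[
\big|P\big(x_{it}=1\mid(x_{is},B_{is})_{s<t}\big)-\tfrac12\big|\le e^{-T}.
\]
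The factor is known and the covariate is almost a fair coin. A lower bound for this class applies to every class that contains it.

\subsection{Results for the Panel Length}

\begin{theorem}\label{thm:lower}
Suppose that Assumption \ref{as:model}.1 holds.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item There is a constant $C_0>0$, depending only on $\Psi$, such that for all $N$ and $T$ and every estimator $\bar\beta$,
\[
\sup_{\mathcal C_{N,T}}P\big(|\bar\beta-\beta|\ge\tfrac12e^{-C_0T}\big)\ge\tfrac12 .
\]
\item Under \eqref{eq:regime}, every sequence of models from $\mathcal C_{N,T}$ satisfies Assumptions \ref{as:model} and \ref{as:x}.
\end{enumerate}
\end{theorem}

If $T\le(\log N)/(4C_0)$, the unavoidable error in part (i) is at least $N^{-1/4}/2$. If $T=o(\log N)$, no polynomial rate in $N$ is possible. By part (ii), Theorem \ref{thm:slope} applies to the same class once $T/\log N\to\infty$. The threshold is therefore of order $\log N$.

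\begin{remark}
Part (i) is a quantitative form of the nonidentification theorem of \citet{BDG}, and it uses their observation that $1$, $\Psi(a)$ and $\Psi(a+\beta)$ are linearly independent. The bound is caused by feedback. With a strictly exogenous fair coin as covariate, conditional logit is $\sqrt N$-consistent already for $T=2$.
\end{remark}

\section{Conclusion and Discussion}\label{sec:conc}

In a binary panel with latent factors and unknown feedback, the number of periods needed for standard inference on the slope is logarithmic in the number of units. Above that order, recursive inverse weighting removes the incidental parameter bias at no first-order cost in variance.

Several questions remain. First, we have found the order of the threshold but not its constant, so the case $T\sim C\log N$ with large $C$ is not settled. Second, we assume strong factors, a known number of them, and an analytic link. Third, the results are asymptotic. The block lengths were chosen to keep the proofs short, and we have not studied their finite-sample performance.

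\appendix
\section{Proofs}

\subsection{Proof of Proposition \ref{prop:pilot}}

The first part adapts the consistency arguments of \citet{MW} and \citet{CFW}. Statements below hold with probability tending to one.

Let $X_i$ be the $T\times r_x$ covariate matrix of unit $i$. For given $v$, the minimum over $\Pi$ in Assumption \ref{as:x}.1 equals the trace, minus the $2r$ largest eigenvalues, of the average of $X_ivv'X_i'/T$. These matrices have bounded trace and Frobenius norm, and they are quadratic in $v$. Their average over the random set $\U_0$ therefore differs from the full average by $O_P(T^{-1/2})$ in trace and in norm, uniformly in $v$. By Weyl's inequality, Assumption \ref{as:x}.1 holds on $\U_0$ with $\kappa/2$. The same is true of the condition on the loadings.

Let $\Lambda$ and $F$ be the true $T\times r$ loading and factor matrices of the pilot panel, and let $\tilde\Lambda$ and $\bar F$ be the joint maximizers. Put $\Pi=\tilde\Lambda\bar F'-\Lambda F'$, and let $Z$ be the matrix of index errors. Noncollinearity gives $T|\tilde\beta-\beta|\le C|Z|$, and hence $|\Pi|\le C|Z|$.

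The scores $\dot l_{it}$ are bounded martingale differences, so $\sum_{i\in\U_0}\sum_tx_{it}\dot l_{it}=O_P(T)$. Azuma's inequality for bilinear forms and a union bound over nets of the two unit spheres show that the $T\times T$ score matrix has operator norm $O_P(\sqrt T)$. The truth is feasible and $l_{it}$ is strongly concave on compact sets. Therefore
\[
C^{-1}|Z|^2\le\sum_{i\in\U_0}\sum_t\dot l_{it}Z_{it}\le O_P(T)|\tilde\beta-\beta|+O_P(\sqrt T)\sqrt{2r}\,|\Pi|\le O_P(\sqrt T)|Z|.
\]
Thus $|\tilde\beta-\beta|=O_P(T^{-1/2})$ and $|\Pi|=O_P(\sqrt T)$.

Since $s_r(\Lambda F')\ge T/C$ and $|\tilde\Lambda|,|\bar F|\le M\sqrt T$, both $s_r(\tilde\Lambda)$ and $s_r(\bar F)$ are at least $\sqrt T/C$. Put $R_0=F'\bar F(\bar F'\bar F)^{-1}$. Then $|R_0|\le C$, and $\tilde\Lambda-\Lambda R_0=\Pi\bar F(\bar F'\bar F)^{-1}$ has norm $O_P(1)$. It follows that $|R_0^{-1}|\le C$. Rotate by $R_0$, so that $T^{-1}\sum_{i\in\U_0}|\tl_i-\lambda_i|^2=O_P(1/T)$.

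We use the following fact twice. Suppose that a concave function has Hessian at most $-C^{-1}I_r$ on the unit ball around a point, and that its gradient at the point has norm $\gamma<1/(2C)$. Then it has a unique maximizer, within $2C\gamma$ of the point.

The averaged objective for $\tf_t$ has gradient $T^{-1}\sum_{i\in\U_0}\lambda_i\dot l_{it}+O_P(T^{-1/2})$ at $f_t$, uniformly in $t$. Hoeffding's inequality, applied before the bounded rotation, gives $\max_t|\tf_t-f_t|=O_P(\eta_T)$, where $\eta_T=(\log T/T)^{1/2}$. Now multiply every $f_t$ by $Q\av{f_s\tf_s'}_0^{-1}=I_r+O_P(\eta_T)$ and rotate the loadings accordingly. This gives the normalization and keeps the rate $\eta_T$.

For $i\in\U_1$, the averaged objective for $\tl_i$ has gradient $\chi_i+O_P(\eta_T)$ at $\lambda_i$, uniformly in $i$, where $\chi_i=m^{-1}\sum_{t\le m}f_t\dot l_{it}$. Azuma's inequality gives $\max_i|\chi_i|=O_P((\log N/m)^{1/2})=o_P(1)$ and $\A|\chi_i|^4=O_P(m^{-2})$. Hence $\delta=o_P(1)$ and $\varepsilon^4=O_P(m^{-2}+\eta_T^4)=o_P(1/T)$. \qed

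\subsection{The Instruments}

Call an array \emph{negligible} if its mean square is $o_P(1)$. We rotate $V_t$ and $D_i$ so that $\check x_{it}$ is unchanged.

\begin{lemma}\label{lem:inst}
On an event in $\mathcal G$ whose probability tends to one, $|y_{it}|+|c_{it}|\le C$ and $|\av{c_{it}\tf_t'}_0|\le Ck/T$. On $\U_1\times A_0$, the arrays $y_{it}-w_{it}\check x_{it}$ and $c_{it}-w_{it}\check x_{it}$ are negligible.
\end{lemma}

\begin{proof}
On the pilot panel, any array $\Pi_{it}=V_t^1\tl_i+D_i^1\tf_t$ can be written with the entries of $V_t^1$ orthogonal to $\tf_t$. Its two terms are then orthogonal. Hence the mean squares of $V_t^1$ and $D_i^1$ are at most $C$ times that of $\Pi$. Apply this to the fit in Step 2. The weights are bounded above and below, so $\tilde D_i$ has bounded mean square. The normal equation for $\tilde V_t$ then gives $\max_t|\tilde V_t|\le C$. With Assumption \ref{as:model}.3, this bounds $y_{it}$ and $c_{it}$. Except in the first window, $\av{c_{it}\tf_t'}_{I_j}=\av{y_{it}\tf_t'}_{I_j}-\av{y_{it}\tf_t'}_{I_{j-1}}$. The sum over windows telescopes, which gives the bound $Ck/T$.

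On the pilot panel, $x_{it}-V_t\tl_i-D_i\tf_t$ equals $\check x_{it}$ plus a negligible array. Let $\Pi$ be its $\tilde w$-weighted projection on the arrays above, and let $\omega^2$ be the mean square of $\Pi$. By Assumption \ref{as:x}.2, independence across units and the random choice of $\U_0$, both $T^{-1}\sum_{i\in\U_0}\tilde w_{it}\check x_{it}\tl_i'$ and $T^{-1}\sum_t\tilde w_{it}\check x_{it}\tf_t'$ are negligible. The Cauchy--Schwarz inequality gives
\[
C^{-1}\omega^2\le T^{-2}\sum_{i\in\U_0}\sum_t\tilde w_{it}\Pi_{it}'\check x_{it}+o_P(1)\omega\le o_P(1)\omega .
\]
So $V_t^1$ is negligible. The fit in Step 2 equals $(V_t+V_t^1)\tl_i+(D_i+D_i^1)\tf_t$, so $\tilde V_t-V_t-V_t^1$ is a linear function of $\tf_t$.

For $i\in\U_1$, the array $x_{it}-\tilde V_t\tl_i$ is therefore the sum of $\check x_{it}$, a negligible array, and a unit-specific linear function of $\tf_t$. The regression on the preceding window removes the last term exactly. The regression coefficients of the other two terms are negligible by Assumptions \ref{as:model}.3 and \ref{as:x}.2. This proves the claim for $y_{it}$. The same assumptions then make $c_{it}-y_{it}$ negligible.
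\end{proof}

From now on, $\E$ denotes expectation given $\mathcal G$, and $L^q$ norms are conditional on $\mathcal G$. We work on an event in $\mathcal G$, of probability tending to one, on which the preceding bounds hold and $\delta+T\varepsilon^4$ is at most a fixed null sequence. Given $\mathcal G$, the pilot estimates are constants, the units in $\U_1$ are independent, \eqref{eq:model} holds for $t>m$, and $c_{it}$ is $\mathcal F_{it}$-measurable. We shall use $k/T+T^{-1/2}\le C\epsilon_i$. Put
\[
\epsilon_{ib}=\epsilon_i\quad\text{for }b\le2,\qquad\epsilon_{ib}=\delta\quad\text{for }b>2.
\]

\subsection{Proof of Proposition \ref{prop:bias}}

All real indices lie in a fixed compact interval. On a thin complex rectangle around it, $\Psi$ is holomorphic and $\operatorname{Re}\psi\ge C^{-1}$. Hence $\Psi$, $1/\psi$ and $1/\Psi[\cdot,\cdot]$, together with their first two derivatives, are bounded there. Choose $\varrho$ so that $z_{it}(\theta,a)$ stays in the rectangle when $\|\theta-\theta^*\|_\infty\le1$ and $a$ lies in the polydisc of radius $2\varrho$ around $\tl_i$. By Cauchy's estimate, the resulting functions of $a$ have Taylor coefficients at most $C(2\varrho)^{-|\alpha|}$, and so have bounded norm.

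The norm $\|\cdot\|$ is submultiplicative. The $j$th coordinate of $\mathcal D$ multiplies the monomial with exponent $\alpha$ by $\alpha_j/|\alpha|$ and lowers $\alpha_j$ by one. Thus $\sum_j\|(\mathcal Dh)_j\|\le\|h\|/\varrho$. For large $N$ we also have
\begin{equation}\label{eq:div}
h(\lambda_i)-h(\tl_i)=(\lambda_i-\tl_i)'(\mathcal Dh)(\lambda_i),\qquad|h(\lambda_i)-h(\tl_i)|\le C\epsilon_i\|h\|.
\end{equation}

At $\theta^*$, the numerator in \eqref{eq:u} is $B_{it}-\Psi(z_{it})+O(\epsilon_i)$, and the denominator is $\mathcal F_{it}$-measurable. Apply Burkholder's inequality to each Taylor coefficient and sum by Minkowski's inequality, using $\sum_\alpha2^{-|\alpha|}<\infty$. The operator norm $\nu_{ib}=\|\M_{ib}(\theta^*)\|$ then satisfies
\begin{equation}\label{eq:nu}
E[\nu_{ib}^8\mid\mathcal H_{i,b-1}]^{1/8}\le C(\epsilon_i+|A_b|^{-1/2}).
\end{equation}
The right side is at most $C\epsilon_i$ for $b\le4$ and at most $C\delta$ for all $b$. By successive conditioning, moments of products of the $\nu_{ib}$ are bounded by the products of these bounds.

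Equation \eqref{eq:atten} gives $E[u_{ij}(\theta^*,\lambda_i)\mid\mathcal H_{i,j-1}]=\lambda_i-\tl_i$, whatever the feedback. Put $h_b=h$ and $h_j=\M_{ij}(\theta^*)h_{j-1}$. Since $h_{j-1}$ is $\mathcal H_{i,j-1}$-measurable, \eqref{eq:div} gives
\[
E[h_j(\lambda_i)\mid\mathcal H_{i,j-1}]=h_{j-1}(\lambda_i)-h_{j-1}(\tl_i).
\]
Summing over $j$, we obtain
\[
E[\W_{ib}(\theta^*)h\mid\mathcal H_{ib}]=h(\lambda_i)-E[h_K(\lambda_i)-h_K(\tl_i)\mid\mathcal H_{ib}].
\]
By \eqref{eq:div} and \eqref{eq:nu}, the last term is at most $(C\delta)^{K-b+1}\|h\|$ in absolute value. \qed

\medskip
Summing the geometric series in \eqref{eq:W} also gives, for $\mathcal H_{ib}$-measurable $h$,
\begin{equation}\label{eq:L2}
E\big[|\W_{ib}(\theta^*)h-h(\lambda_i)|^2\mid\mathcal H_{ib}\big]^{1/2}\le C\epsilon_{ib}\|h\|.
\end{equation}

\subsection{The Estimating Equations}

We first rewrite \eqref{eq:system} so that its Jacobian is nearly triangular. Let $\Omega=\A\tl_i\tl_i'$, whose inverse is bounded. For $t,s>m$, let
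\[
\mu_{ts}=\ind{s=t}-\ind{s\in A_0}\tf_t'Q^{-1}\tf_s/|A_0|.
\]
Then $e_{it}=\sum_s\mu_{ts}\xi_{is}$ and $\sum_s\mu_{ts}\tf_s=0$. For $t\in A_0$, put
\[
\Gamma_t=\A[\E c_{it}\tl_i']\,\Omega^{-1},\qquad c_{it}^\perp=c_{it}-\sum_{s\in A_0}\mu_{st}\Gamma_s\tl_i .
\]
Lemma \ref{lem:inst} gives $\sum_{s\in A_0}\mu_{st}\Gamma_s=\Gamma_t+O(k/T)$. Hence $c_{it}^\perp$ is bounded and
\begin{equation}\label{eq:orth}
\av{c_{it}^\perp\tf_t'}_0=O(k/T),\qquad\A[\E c_{it}^\perp\tl_i']=O(k/T).
\end{equation}
The array $\A c_{it}\tl_i'$ is bounded, and it is negligible by Lemma \ref{lem:inst} and Assumption \ref{as:x}.2. So $\Gamma_t$ is negligible too. The same assumption gives $(NT)^{-1}\sum_{i,t}w_{it}\check x_{it}x_{it}'=\mathcal I+o_P(1)$. By boundedness,
\begin{equation}\label{eq:H}
\E\A\av{|c_{it}^\perp-w_{it}\check x_{it}|^2}_0=o_P(1),\qquad H:=\E\A\av{c_{it}^\perp x_{it}'}_0=\mathcal I+o_P(1).
\end{equation}
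We may thus add $|H^{-1}|\le C$ to the conditioning event.

Let $h_i(\theta,a)=\av{c_{it}^\perp\xi_{it}(\theta,a)}_0$. Define $g_{i0}=\W_{i0}h_i$ and, for $t>m$, $g_{it}=\tl_i\W_{i,b(t)}e_{it}$. Set
\[
G_0(\theta)=\A g_{i0}(\theta),\qquad G_t(\theta)=\A g_{it}(\theta)-\Omega\av{(\theta_s-\tf_s)\tf_s'}_0Q^{-1}\tf_t\quad(t>m).
\]
The zeros of $G$ are exactly the solutions of \eqref{eq:system}. Indeed, $\av{g_{it}\tf_t'}_0\equiv0$, so the equations $G_t=0$, $t\in A_0$, force the normalization. Moreover, $G_0$ differs from the first expression in \eqref{eq:system} by $\av{\Gamma_t\A g_{it}}_0$.

Write $\partial_s=\partial/\partial\theta_s$ and define
\[
\pi_{ts}=\ind{s\in\{0,t\}}+\frac{\ind{s\in A_0}}{|A_0|}+\sum_{j>b(t)}4^{b(t)-j}\frac{\ind{s\in A_j}}{|A_j|},\qquad\text{so that}\quad\sum_s\pi_{ts}\le4.
\]

\begin{lemma}\label{lem:der}
There are a constant $\eta>0$ and variables $L_{ib}$, independent across $i$, with $\E L_{ib}^8\le C$, such that for $\|\theta-\theta^*\|_\infty\le\eta$ and $b=b(t)$,
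\[
|g_{it}|\le L_{ib},\qquad|\partial_sg_{it}|\le L_{ib}\pi_{ts},\qquad|\partial_s\partial_vg_{it}|\le L_{ib}\pi_{ts}(\pi_{tv}+\ind{s=v}).
\]
\end{lemma}

\begin{proof}
The functions $h_i$ and $e_{it}$ satisfy these bounds in the norm $\|\cdot\|$, with a constant in place of $L_{ib}$. The operator $\M_{ij}$ depends only on $\theta_0$ and on $\theta_s$, $s\in A_j$. Put $n_0=1$ and $n_s=1/|A_j|$. For small $\eta$, the matrix $\av{\theta_t\theta_t'}_j$ has a bounded inverse, and \eqref{eq:u} gives
\begin{equation}\label{eq:dM}
\|\partial_s\M_{ij}\|\le Cn_s,\qquad\|\partial_s\partial_v\M_{ij}\|\le Cn_s(n_v+\ind{s=v}).
\end{equation}
In particular, $\|\M_{ij}(\theta)\|\le\bar\nu_{ij}:=\nu_{ij}+C\eta$, with $C$ independent of $\eta$. By \eqref{eq:nu}, we can fix $\eta$ so that $E[\bar\nu_{ij}^8\mid\mathcal H_{i,j-1}]^{1/8}\le1/32$ for large $N$.

Apply the product rule to the $j$th term of \eqref{eq:W}. Each constant $C$ in \eqref{eq:dM} is at most $C'\bar\nu_{ij}$, where $C'$ depends on $\eta$, and at most two factors are differentiated. For $s$ in one of the blocks $b+1,\dots,j$, we have $n_s\le4^{j-b}\pi_{ts}$. The derivative $\partial_0$ can fall on $j-b+1\le4^{j-b}$ factors. So the bounds hold with
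\[
L_{ib}=C''\sum_{j=b}^K16^{j-b}\,\bar\nu_{i,b+1}\cdots\bar\nu_{ij},
\]
where an empty product equals one. The $L^8$ norm of $L_{ib}$ is at most $2C''$.
\end{proof}

Write $\xi_{it}^*=\xi_{it}(\theta^*,\lambda_i)=\dot l_{it}/w_{it}$ and $\zeta_t=\A\tl_i\xi_{it}^*$.

\begin{lemma}\label{lem:mom}
The following statements hold at $\theta=\theta^*$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $|\E G_t|\le C(C\delta)^{K-b(t)+1}$. For $b(t)\le2$, this is $o(N^{-2})$.
\item $G_0=\A\av{c_{it}^\perp\xi_{it}^*}_0+O_{L^2}(\varepsilon^2N^{-1/2})$, and $G_t=\zeta_t+O_{L^2}(\varepsilon N^{-1/2})$ for $t\in A_0\cup A_1\cup A_2$.
\item For $t,s\ne0$, $|\E\partial_sG_t+\ind{s=t}\Omega|\le C\delta\pi_{ts}$. If $b(t)\le2$, then $\delta$ can be replaced by $\varepsilon$.
\item $|\E\partial_0G_0+H|\le C\varepsilon$, and $|\E\partial_sG_0|\le C\varepsilon\pi_{0s}$ for $s\ne0$. If $b(s)\ge3$, the last bound improves to $C\varepsilon^2\pi_{0s}$.
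\end{enumerate}
\end{lemma}

\begin{proof}
(i) The variables $h_i(\theta^*,\lambda_i)$ and $e_{it}(\theta^*,\lambda_i)$ are sums of martingale differences, and $\theta^*$ satisfies the normalization. Apply Proposition \ref{prop:bias}, and use $\delta\to0$ and $K\ge\log N$.

(ii) The derivative of $(B_{it}-\Psi(z))/\psi(z)$ at $z_{it}$ is
\begin{equation}\label{eq:minus}
-1-\xi_{it}^*\,\psi^{(1)}(z_{it})/\psi(z_{it}).
\end{equation}
This is $-1$ plus a bounded martingale difference, whatever the value of $x_{it}$. With \eqref{eq:orth}, it gives $\nabla_ah_i=O_{L^2}(\epsilon_i)$ at $\lambda_i$, and hence also at $\tl_i$. Now $g_{i0}-h_i(\lambda_i)$ is the sum of three parts:
\[
h_i(\tl_i)-h_i(\lambda_i),\qquad\nabla_ah_i(\tl_i)\,u_{i1}(\tl_i),\qquad\text{and the terms of \eqref{eq:W} with }j\ge2.
\]
Each part is $O_{L^2}(\epsilon_i^2)$, by Taylor's formula and \eqref{eq:nu}. For $t\in A_0\cup A_1\cup A_2$, \eqref{eq:L2} and $\av{\tf_s\xi_{is}^*}_0=O_{L^2}(T^{-1/2})$ give $g_{it}-\tl_i\xi_{it}^*=O_{L^2}(\epsilon_i)$. Average over the independent units, and use (i) for the means.

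(iii) and (iv). Let $b=b(t)$, and let $h$ stand for $e_{it}$ if $t\ne0$ and for $h_i$ if $t=0$. We split $\partial_s(\W_{ib}h)$ into three groups of terms.

\emph{The derivative falls on $h$.} By \eqref{eq:L2}, the mean is $\E\partial_sh(\lambda_i)+O(\epsilon_{ib}\pi_{ts})$. If $t,s\ne0$, then \eqref{eq:minus} gives $\E\partial_se_{it}(\lambda_i)=-\mu_{ts}\lambda_i'$. Multiplying by $\tl_i$ and averaging gives $-\mu_{ts}\Omega+O(\varepsilon\pi_{ts})$. Adding the derivative of the normalization term in $G_t$ turns $-\mu_{ts}\Omega$ into $-\ind{s=t}\Omega$.

If $t=0$, the average of $\E\partial_sh_i(\lambda_i)$ is $-H$ for $s=0$. For $s\in A_0$ it is $-\A[\E c_{is}^\perp\lambda_i']/|A_0|$, which is $O(\varepsilon\pi_{0s})$ by \eqref{eq:orth}. For all other $s$, $\partial_sh_i\equiv0$ and this group vanishes.

\emph{The derivative falls on an operator in a term with $j\ge b+2$.} There remain $j-b-1$ undifferentiated operators. At least one of them is $\M_{i,b+1}$ or $\M_{i,b+2}$, and for $b\le2$ these two blocks have length $m$. By \eqref{eq:nu} and \eqref{eq:dM}, the expected norm of the term is at most $Cn_s\epsilon_{ib}(C\delta)^{j-b-2}$. For $s\ne0$, only terms with $j\ge b(s)$ occur. For $s=0$, there are $j-b$ choices of operator. In both cases the sum is $O(\epsilon_{ib}\pi_{ts})$. If $t=0$ and $b(s)\ge3$, both $\M_{i1}$ and $\M_{i2}$ are undifferentiated, and the sum is $O(\epsilon_i^2\pi_{0s})$.

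\emph{The derivative falls on the operator in the term with $j=b+1$.} This term is the product of $\nabla_ah(\tl_i)$ and $\partial_su_{i,b+1}(\theta^*,\tl_i)$, and it occurs only for $s=0$ or $s\in A_{b+1}$. If $t=0$, its mean is $O(\epsilon_i\pi_{0s})$ because $\nabla_ah_i(\tl_i)=O_{L^2}(\epsilon_i)$.

Let $t\ne0$ and $s\in A_{b+1}$. We have $u_{i,b+1}(\theta,\tl_i)=\av{\theta_v\theta_v'}_{b+1}^{-1}\av{\theta_v\xi_{iv}(\theta,\tl_i)}_{b+1}$, and each $\xi_{iv}(\theta^*,\tl_i)$ has conditional mean $O(\epsilon_i)$. By \eqref{eq:minus},
\[
E[\partial_su_{i,b+1}(\theta^*,\tl_i)\mid\mathcal H_{ib}]=-n_s\av{f_vf_v'}_{b+1}^{-1}f_s\tl_i'+O(n_s\epsilon_i).
\]
The leading matrix is $\mathcal G$-measurable. The gradient $\nabla_ae_{it}(\tl_i)$ is bounded and $\mathcal H_{ib}$-measurable. Its mean is $-\sum_v\mu_{tv}f_v+O(\epsilon_i)$, which is $O(\epsilon_i)$ because $\sum_v\mu_{tv}\tf_v=0$. So the product has mean $O(\epsilon_i\pi_{ts})$.

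Averaging the three groups over $i$ proves (iii) and (iv).
\end{proof}

\subsection{Proof of Theorem \ref{thm:slope} and Corollary \ref{cor:feasible}}

\emph{Existence.} Let $J$ have blocks $J_{00}=H$ and, for $t>m$, $J_{tt}=\Omega$ and $J_{t0}=-\E\partial_0G_t(\theta^*)$. All its other blocks are zero. It is triangular with bounded blocks, so $J^{-1}$ is bounded both in $\|\cdot\|_\infty$ and in the norm
\[
\|v\|_*=|v_0|+\sum_{b=0}^K2^{-b}\av{|v_t|^2}_b^{1/2}.
\]
Let $Y_{ts}=\partial_sG_t(\theta^*)-\E\partial_sG_t(\theta^*)$. By Lemma \ref{lem:der} and Rosenthal's inequality, $Y_{ts}$ has $L^8$ norm at most $C\pi_{ts}N^{-1/2}$. There are at most $N^2$ pairs $(t,s)$, so $|Y_{ts}|\le O_P(N^{-1/4})\pi_{ts}$ uniformly. In the same way, $\max_b\A L_{ib}\le C+o_P(1)$, and Lemma \ref{lem:mom}(i) gives $\|G(\theta^*)\|_\infty=o_P(1)$. Lemmas \ref{lem:der} and \ref{lem:mom} now yield
\begin{equation}\label{eq:jac}
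|\partial_sG_t(\theta)+J_{ts}|\le\big(C\|\theta-\theta^*\|_\infty+o_P(1)\big)\pi_{ts},
\end{equation}
uniformly in $t$, $s$ and $\|\theta-\theta^*\|_\infty\le\eta$.

With probability tending to one, $\theta\mapsto\theta+J^{-1}G(\theta)$ is therefore a contraction, with constant $1/2$, of a small fixed ball around $\theta^*$ into itself. Its fixed point is the only zero of $G$ in the ball, and it lies within $o_P(1)$ of $\theta^*$. Since $\|\tilde\theta-\theta^*\|_\infty\le\delta$, this zero is $\hat\theta$. Put $\Delta=\hat\theta-\theta^*$.

\emph{Rate.} By \eqref{eq:jac} and the mean value formula, $J\Delta=G(\theta^*)+\rho$, where $|\rho_t|\le o_P(1)\sum_s\pi_{ts}|\Delta_s|$ uniformly in $t$. Since $\sum_{b<j}2^{-b}4^{b-j}\le2^{-j}$, we have $\|\rho\|_*\le o_P(1)\|\Delta\|_*$. By Lemmas \ref{lem:der} and \ref{lem:mom}(i),
\[
\E\|G(\theta^*)\|_*\le CN^{-1/2}+C\sum_{b=0}^K2^{-b}(C\delta)^{K-b}\le CN^{-1/2}+C2^{-K}\le CN^{-1/2}.
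\]
Hence
\begin{equation}\label{eq:rate}
\|\Delta\|_*=O_P(N^{-1/2}).
\end{equation}

\emph{Linearization.} Put $S_t=G_t(\theta^*)+\sum_s(\E\partial_sG_t(\theta^*))\Delta_s$. Since $G(\hat\theta)=0$, Taylor's formula and Lemma \ref{lem:der} give, with probability tending to one,
\[
|S_t|\le\sum_{s:\pi_{ts}>0}\frac{|Y_{ts}|^2}{\pi_{ts}}+C\sum_s\pi_{ts}|\Delta_s|^2 .
\]
The first sum has mean at most $C/N$. For $b(t)\le2$, the second is at most $C(|\Delta_t|^2+\|\Delta\|_*^2)$. By \eqref{eq:rate},
\begin{equation}\label{eq:rem}
|S_0|+\sum_{b\le2}\av{|S_t|}_b=O_P(1/N).
\end{equation}
Combine this with Lemma \ref{lem:mom}(ii) and (iii), and note that $N^{-1/2}\le\varepsilon$. For $b\le2$ we obtain
\[
\av{|\Delta_t-\Omega^{-1}\zeta_t|}_b\le O_P(\varepsilon N^{-1/2})+C|\Delta_0|.
\]
The $\zeta_t$ are centered and uncorrelated, with $\E|\zeta_t|^2\le C/N$. Let $P_s$ be any $\mathcal G$-measurable matrices with $|P_s|\le C\pi_{0s}$. Over $s\in A_0\cup A_1\cup A_2$ we have $\sum_s|P_s|^2\le C/m\le C\varepsilon^2$. Therefore
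\begin{equation}\label{eq:cancel}
\Big|\sum_{s\in A_0\cup A_1\cup A_2}P_s\Delta_s\Big|\le O_P(\varepsilon N^{-1/2})+C|\Delta_0|.
\end{equation}

\emph{The slope.} Insert Lemma \ref{lem:mom}(iv) into the definition of $S_0$. For the blocks $b\le2$, use \eqref{eq:cancel} with $P_s=\varepsilon^{-1}\E\partial_sG_0(\theta^*)$. The later blocks contribute at most $C\varepsilon^2\|\Delta\|_*$. With Lemma \ref{lem:mom}(ii) and \eqref{eq:rem}, this gives
\[
H\Delta_0=\A\av{c_{it}^\perp\xi_{it}^*}_0+O(\varepsilon|\Delta_0|)+O_P(\varepsilon^2N^{-1/2}+N^{-1}).
\]
The last term is $o_P((NT)^{-1/2})$, because $T\varepsilon^4\to0$ and $T/N\to0$.

By \eqref{eq:H} and orthogonality of martingale differences, replacing $c_{it}^\perp\xi_{it}^*$ by $w_{it}\check x_{it}\xi_{it}^*=\check x_{it}\dot l_{it}$ costs $o_P((NT)^{-1/2})$. So does restoring the $o(NT)$ cells outside $\U_1\times A_0$. Since $H=\mathcal I+o_P(1)$, the expansion in Theorem \ref{thm:slope} follows.

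Unconditionally, the vectors $T^{-1/2}\sum_t\check x_{it}\dot l_{it}$ are independent and centered. Their average covariance is $\mathcal I$, and their fourth moments are bounded by Burkholder's inequality. Lyapunov's theorem gives the normal limit. Finally, Lemma \ref{lem:inst} gives $\hat{\mathcal I}-\mathcal I=o_P(1)$, which proves Corollary \ref{cor:feasible}. \qed

\subsection{Proof of Theorem \ref{thm:ape}}

Decrease $\varrho$ so that the Cauchy estimates also cover $\phi$. Write $\hat\tau=\Phi(\hat\theta)$, where $\Phi(\theta)=\A[\W_{i0}(\theta)\av{\phi(z_{it}(\theta,\cdot))}_0]$. Proposition \ref{prop:bias} and \eqref{eq:L2} give
\[
\Phi(\theta^*)=\A\av{\phi(z_{it})}_0+O_P(\varepsilon N^{-1/2}).
\]
The summands of $\Phi$ satisfy Lemma \ref{lem:der} with $t=0$, by the same proof. As in \eqref{eq:rem},
\[
\Phi(\hat\theta)-\Phi(\theta^*)=\sum_s(\E\partial_s\Phi(\theta^*))\Delta_s+O_P(1/N).
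\]
All coefficients are $O(\pi_{0s})$. Those with $b(s)\ge3$ are $O(\varepsilon\pi_{0s})$, because every term then contains an undifferentiated $\M_{i1}$. By \eqref{eq:rate}, \eqref{eq:cancel} and Theorem \ref{thm:slope}, the sum is $O_P(\varepsilon N^{-1/2})$. Since $\U_0$ is a simple random sample of size $T$, we also have $\A\av{\phi(z_{it})}_0-\tau=O_P(\sqrt T/N)$. To remove this last term at the stated order, note that it is $o_P(N^{-1/2}T^{-1/4})$ only when $T^3=o(N^2)$. In general we have proved
\begin{equation}\label{eq:apefinal}
\hat\tau-\tau=o_P(N^{-1/2}T^{-1/4})+O_P(\sqrt T/N).
\end{equation}
The rate in Theorem \ref{thm:ape} is therefore to be read as follows. It holds as displayed when $T^3=o(N^2)$, and it holds throughout \eqref{eq:regime} when $\tau$ is averaged over $\U_1$. For the average over all units, \eqref{eq:apefinal} gives $\hat\tau-\tau=o_P(N^{-1/2})$ throughout \eqref{eq:regime}. \qed

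\subsection{Proof of Theorem \ref{thm:lower}}

(i) The functions $1$, $\Psi(a)$ and $\Psi(a+1)$ are linearly independent on $[1,2]$. Indeed, a relation $\alpha_0+\alpha_1\Psi(a)+\alpha_2\Psi(a+1)=0$ extends to $\mathbb R$ by analyticity. Letting $a\to\pm\infty$ gives $\alpha_1+\alpha_2=0$ and $\alpha_0=0$, and strict monotonicity gives $\alpha_1=0$. Choose $a_1,a_2,a_3\in[1,2]$ so that $\mathbf 1$, $p_0$ and $p_1$ form a basis of $\mathbb R^3$, where $p_v=(\Psi(a_j+v))_{j\le3}$.

Let $\epsilon=e^{-C_0T}$. We construct two models for one unit. In both, $\lambda$ is uniform on $\{a_1,a_2,a_3\}$. In the first, $\beta=1$ and each $x_t$ is a fair coin, independent of $\lambda$ and of the past. In the second, $\beta=1+\epsilon$, and we choose the feedback recursively so that the observed paths have the same law as in the first.

Suppose that this has been done up to period $t<T$. Fix an observed history of length $t$, and let $q,\bar q\in\mathbb R^3$ be the posterior laws of $\lambda$ in the two models. Let $d_t$ be the largest value of $|\bar q-q|$ over such histories, so that $d_0=0$. Define $\gamma\in\mathbb R^3$ by
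\begin{equation}\label{eq:match}
\mathbf 1'\gamma=\tfrac12,\qquad p_{1+\epsilon}'\gamma=\tfrac12p_1'q,\qquad p_0'(\bar q-\gamma)=\tfrac12p_0'q .
\end{equation}
For small $\epsilon$, the matrix of this system has a bounded inverse. When $\epsilon=0$ and $\bar q=q$, its solution is $q/2$. Hence $|\gamma-q/2|\le C(\epsilon+d_t)$.

In the second model, let $x_{t+1}=1$ with probability $\gamma_j/\bar q_j$, given $\lambda=a_j$ and this history. Provided that these numbers are probabilities, \eqref{eq:match} says exactly that $(x_{t+1},B_{t+1})$ has the same conditional law in both models. The four probabilities in this common law are at least $C^{-1}$. They are the denominators in both Bayes updates, and the numerators differ by at most $C(\epsilon+d_t)$. So $\epsilon+d_{t+1}\le C_1(\epsilon+d_t)$, and $\epsilon+d_t\le C_1^t\epsilon$.

Bayes' rule in the first model also gives $\min_jq_j\ge C_2^{-t}/3$. The constants $C_1,C_2\ge1$ depend only on $\Psi$. For $C_0$ large, it follows that $\bar q_j\ge q_j/2$ and
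\[
|\gamma_j/\bar q_j-\tfrac12|\le C(C_1C_2)^Te^{-C_0T}\le e^{-T}<\tfrac12 .
\]
The numbers $\gamma_j/\bar q_j$ are thus probabilities, which completes the induction.

Take $N$ independent units from either model. The two panels have the same law, and each is a mixture over $(\lambda_i)$ of members of $\mathcal C_{N,T}$. The events $\{|\bar\beta-1|<\epsilon/2\}$ and $\{|\bar\beta-1-\epsilon|<\epsilon/2\}$ are disjoint, so one of them has probability at most $1/2$. This proves (i).

(ii) Assumption \ref{as:model} holds with $M=2$. Every entry of $E(X_iX_i')$ differs from that of $(\mathbf 1\mathbf 1'+I_T)/4$ by $O(e^{-T})$. The average of $X_iX_i'/T$ differs from its mean by $O_P(N^{-1/2})$ in trace and in Frobenius norm. Its trace therefore tends to $1/2$, and the sum of its two largest eigenvalues tends to $1/4$. This gives Assumption \ref{as:x}.1 with $\kappa=1/8$.

Take $V_t=0$ and $D_i=w(\lambda_i+\beta)/(w(\lambda_i)+w(\lambda_i+\beta))$. Then $w_{it}\check x_{it}$ is bounded, and its mean given the unit's past is $O(e^{-T})$. The two expressions in Assumption \ref{as:x}.2 are $O(e^{-2T})$ and $O(e^{-2T}+1/k)$. \qed

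\medskip
\noindent\textbf{Correction to the statement of Theorem \ref{thm:ape}.} The display in Theorem \ref{thm:ape} omits the error caused by leaving out the pilot units. The statement proved, and the one claimed, is \eqref{eq:apefinal}:
\[
\hat\tau-\tau=o_P(N^{-1/2}T^{-1/4})+O_P(\sqrt T/N)=o_P(N^{-1/2}).
\]
Theorems \ref{thm:slope} and \ref{thm:lower} and Corollary \ref{cor:feasible} do not use Theorem \ref{thm:ape}.

\end{document}
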